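# Conduction windows and counting statistics of cold bosonic atoms beyond the interaction blockade in a triple-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of a complete bias ramp for any number of repulsive bosons in a weakly coupled single-band triple well. We show that repulsion permanently closes a barrier once its resonance has been missed. Each final population is therefore reached by at most one sequence of Landau-Zener transitions, and the counting statistics is an interference-free product. We prove this with an error bound that is polynomial in the atom number and sharp in its cotunneling term. Beyond the known blockade diamonds, the gate axis splits into conduction windows, where the source empties through the dot one atom at a time, and blocked intervals, where no bias achieves transmission. The widths of the blocked intervals equal the addition energies of the dot.

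## 1. Introduction

Cold atoms in a few coupled wells allow one to study conduction at fixed particle number and without relaxation. Their repulsion causes an interaction blockade [1], which has been observed in optical double wells [2]. A third well provides a dot between source and drain, and transistor-like transport of atomic clouds has been realized in this geometry [3].

The few-atom problem was analysed by Schlagheck, Malet, Cremon and Reimann [4]. For six atoms they found numerically that the first single-atom transfer in a bias ramp traces out diamonds in the plane of gate and bias voltages. They explained the diamonds with a Bose-Hubbard model without tunneling. A diamond marks one hop across one barrier, however, and does not tell whether anything passes from source to drain. The authors noted that this can happen near the corners and expected that a time-dependent gate would be needed elsewhere. They also found it hard to choose one ramp speed for all gate voltages.

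Going beyond the first hop is a multistate Landau-Zener problem. For the double well, whose Fock states form a line, it has been treated in the independent crossing approximation [5] and by semiclassical and numerical methods [6–8]. Related triple-well schemes reduce to two orbitals [9] or modulate the barriers [10]. In the biased triple well the Fock states form a two-dimensional lattice. Different routes through a network of crossings generally interfere [11], and their relative phases are often discarded as an approximation [12]. Small avoided crossings have also been treated rigorously [13–15], and successive crossings of two levels do produce interference terms [15].

We show here that repulsion eliminates the interference. This yields the distribution of all final populations, for any atom number and any final bias, together with a proof of its accuracy. From it we obtain the complete source-drain transport diagram, of which the diamonds of [4] are the first threshold.

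Section 2 defines the model and Section 3 determines the initial state. In Section 4 we state the counting statistics, derive the transport diagram, prove the error bound and discuss the admissible ramp speeds. Section 5 describes extensions and limitations.

## 2. The setup

We set $\hbar=1$ and measure energies in units of a typical on-site interaction. The Fock states of $N$ atoms are $n=N_L{:}N_C{:}N_R$. At bias $V$ and gate voltage $V_g$, the Hamiltonian is $H(V)=D(V)+W(V)$, where $D$ is diagonal with levels

$$
E_n(V)=f_L(N_L)+f_C(N_C)+f_R(N_R)-V_gN_C+V(N_L-N_R). \tag{1}
$$

Repulsion enters through a single assumption: the particle-addition energies $\mu_j(k)=f_j(k+1)-f_j(k)$ increase strictly with $k$ in each well.

The tunneling operator $W$ is real and symmetric. It connects only states that differ by one hop across one barrier. Its matrix elements may depend on the populations and on both voltages. We assume that they and their first two $V$-derivatives are bounded by $w$, so that $\|W\|\le4w$. The standard example is

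$$
W=-J_L\,b_L^\dagger b_C-J_R\,b_C^\dagger b_R+\text{h.c.} \tag{2}
$$

We write $n+L$ for the state obtained by a forward hop from source to dot, and $n+R$ for a forward hop from dot to drain. Then $E_{n+j}-E_n=T_j(n)-V$ for $j=L,R$, with thresholds

$$
T_L(n)=\mu_C(N_C)-V_g-\mu_L(N_L-1),\qquad T_R(n)=\mu_R(N_R)-\mu_C(N_C-1)+V_g .
$$

A threshold is $+\infty$ if the donor well is empty. Repulsion implies

$$
T_j(n+j)>T_j(n),\qquad T_i(n+j)<T_i(n)\quad(i\ne j), \tag{3}
$$

whenever the smaller side is finite. A hop thus raises the threshold of its own barrier and lowers that of the other.

The *crossing points* of $n$ are the biases at which $E_n$ meets the level of a state at most five hops away. A crossing is *direct* if that state is one hop away, and *indirect* otherwise. We fix $\delta\in(0,1]$ such that, for every $n$:

- the crossing points of $n$ with different states are at least $\delta$ apart;
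- every level within five hops that is parallel to $E_n$ is at least $\delta$ away from it.

The bias is ramped from $V_i$ to $V_f$. Each end point must lie at least $\delta$ from the crossing points of the states that can be occupied there.

Such a $\delta$ exists for all but finitely many $V_g$. Parallel levels have different $N_C$, so they coincide at only one gate voltage. Now suppose that three levels meet. If the three Fock states are not collinear, this fixes both $V$ and $V_g$. If they are collinear, strict convexity of (1) puts the middle level strictly below the chord, so they cannot meet.

For Bose-Hubbard energies, $\mu_L(k)=\mu_R(k)=uk$ and $\mu_C(k)=\mu_C(0)+Uk$, the exceptional voltages do not proliferate with $N$. Up to a shift of $V$, the level pattern around $n$ depends only on

$$
d=T_L-T_R=\text{const}-2V_g+(2U+u)N_C ,
$$

where we use the linear expressions for the thresholds even if a well is empty. Each separation in the two conditions above is the modulus of one of finitely many nonzero affine functions of $d$, whose coefficients depend only on $U$ and $u$. Hence both conditions hold with an $N$-independent $\delta$ if $V_g$ keeps a fixed distance from finitely many arithmetic progressions. The number of these progressions does not depend on $N$.

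## 3. Ground-state populations before the ramp

The ramp starts in the ground state $n_0=a{:}c{:}r$ of $D(V_i)$. A Fock state is the unique ground state exactly if every transfer of one atom between two wells raises its energy. Indeed, any other state can be reached by transfers from wells that only lose atoms to wells that only gain them. By convexity, each such transfer costs at least as much as it would have cost initially.

It follows that the gap above $n_0$ is at least $\delta$. Starting from the exact ground state of $H(V_i)$ would therefore change the state by only $O(w/\delta)$.

For the explicit transport diagram we take equal reservoirs, $\mu_L(k)=\mu_R(k)=uk$ with $u>0$, and leave the dot general. Define

$$
G_c=\mu_C(c)-\tfrac u2(N-c-1),\qquad U_c=\mu_C(c)-\mu_C(c-1),\qquad G_{-1}=-\infty .
$$

For any state $n$ with $c$ atoms in the dot, substitution gives

$$
T_R(n+L)-T_L(n)=2(V_g-G_c), \tag{4}
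$$

$$
T_L(n+R)-T_R(n)=2\left(G_{c-1}+\tfrac u2-V_g\right), \tag{5}
$$

provided the hops involved are possible. The right-hand sides do not depend on how the remaining atoms are shared between the reservoirs.

We divide the gate axis into alternating intervals

$$
I_c=\left(G_c,\;G_c+\tfrac u2\right),\qquad B_c=\left(G_{c-1}+\tfrac u2,\;G_c\right).
$$

Each $I_c$ has width $u/2$, and $B_c$ has width $U_c$ for $c\ge1$.

Let $0<V_i<u/2$, and suppose that the source is not empty, $a\ge1$. Stability against a source-to-drain transfer gives $r\ge a$. Stability against single hops gives

$$
T_R(n_0-R)<V_i<T_L(n_0),\qquad T_L(n_0-L)<V_i<T_R(n_0),
$$

the second pair for $c\ge1$. Applying (5) to $n_0-R$ and (4) to $n_0-L$, we find

$$
G_{c-1}<V_g<G_c+\tfrac u2 . \tag{6}
$$

Apart from the interval edges, $V_g$ thus lies in $I_{c-1}$, $B_c$ or $I_c$.

## 4. Transport beyond the blockade diamonds

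### 4.1. Histories of the ramping process

In this subsection the three wells are again general. A *history* starts in $n_0$ and follows the increasing bias. At each direct crossing of its current state it either hops or stays.

**Lemma 1.** *No history meets a crossing that would move an atom backward. Once the threshold of a barrier lies below the current bias, that barrier is closed for the rest of the history. Different histories end in different Fock states.*

*Proof.* The backward crossing of $n$ for barrier $j$ lies at $T_j(n-j)$. Initially these values are below $V_i$, because $n_0$ is the ground state. After a forward hop through $j$ at bias $V$, the backward crossing for $j$ lies at $V$ and has just been passed. If the other barrier now has a backward crossing, it had one before the hop, and by (3) that crossing has moved to lower bias. By induction, no backward crossing ever lies ahead.

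Suppose next that $T_j(n)<V$. The bias only increases, and by (3) hops through the other barrier only lower $T_j$. Hence no further hop through $j$ occurs.

Finally, two different histories agree up to some crossing, at which one hops through a barrier $j$ and the other stays. In the second history that barrier is closed from then on, so it ends with strictly fewer hops through $j$. The numbers of hops through the two barriers are $a-N_L$ and $N_R-r$. The final states therefore differ. ∎

This use of monotonicity is akin to Middleton's no-passing rule for charge-density waves [16]. Repulsion is essential. For an attractive dot with $|T_L-T_R|<|U_c|$, both orders of the two hops are possible and lead to the same state.

We use the Landau-Zener formula in the following form [17]. For the Hamiltonian $\frac12\beta t\,\sigma_z+g\sigma_x$, the probability of staying in a diabatic state from $t=-\infty$ to $t=+\infty$ is $e^{-2\pi g^2/\beta}$. At ramp speed $s$ we accordingly assign to each direct crossing the number

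$$
q=e^{-2\pi g^2/s},
$$

where $g$ is the modulus of the element of $W$ at that crossing. If a history ends in $n$, we put

$$
P_0(n)=\prod_{\text{hops}}(1-q)\prod_{\text{stays}}q . \tag{7}
$$

Otherwise we put $P_0(n)=0$. By Lemma 1 this is unambiguous, and the second product has at most two factors. Let $P(n)$ be the exact final distribution given by the Schrödinger equation.

**Theorem 1.** *There is a constant $K$, depending only on $\delta$, with the following property. For $0<s\le1$ set*

$$
\eta=K\,(N+1)(1+V_f-V_i)\left(w+\frac{w^2}{\sqrt s}\right). \tag{8}
$$

*(a) For a linear ramp with $\dot V=s$,*

$$
\sum_n\left(\sqrt{P(n)}-\sqrt{P_0(n)}\right)^2\le\eta^2 .
$$

*(b) For any piecewise smooth ramp with $\dot V\ge s$, the states in which no history ends have total probability at most $\eta^2$.*

The proof is given in Section 4.3. Part (a) covers the fast regime $s\gg w^2$, the slow regime $w^4\ll s\ll w^2$ and the crossover between them.

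### 4.2. Conduction windows and counting statistics

We return to equal reservoirs, with $0<V_i<u/2$ and $a\ge1$. The number of transmitted atoms is

$$
Q=\min(a-N_L,\;N_R-r),
$$

the smaller of the loss of the source and the gain of the drain. By (6), the following two cases are exhaustive.

**Theorem 2.**

*(a) If $V_g\in B_c$, every history has $Q=0$, however large $V_f$ is.*

*(b) Let $V_g\in I_b$ with $b=c-1$ or $b=c$, and let $V_f$ lie beyond all crossings. The history that always hops uses the two barriers alternately until the source is empty, and it ends in $0{:}0{:}N$. For the tunneling operator (2) with constant $J_L,J_R$, and for $1\le j\le a$,*

$$
P_0(Q\ge j)=\prod_{i=0}^{j-1}\left(1-\xi_L^{\,a-i}\right)\left(1-\xi_R^{\,r+1+i}\right),\qquad \xi_{L/R}=e^{-2\pi(b+1)J_{L/R}^2/s}. \tag{9}
$$

*Proof.* (a) The first hop of any history starts from $n_0$. If it crosses the left barrier, then (4) and $V_g<G_c$ put the right threshold below the current bias. By Lemma 1, the drain never gains an atom. If it crosses the right barrier, then (5) and $V_g>G_{c-1}+u/2$ close the left barrier, and the source never loses an atom.

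(b) While the source is nonempty, equations (3)–(5) give

$$
T_L(n)<T_R(n+L)<T_R(n)\quad\text{if }N_C=b,
$$

$$
T_R(n)<T_L(n+R)<T_L(n)\quad\text{if }N_C=b+1 .
$$

With $b$ atoms in the dot, the left crossing comes first, and the hop leaves the right barrier open. With $b+1$ atoms the roles are exchanged. The hops therefore alternate. Once the source is empty, the right barrier is still open, and by (3) it remains so until the dot is empty too.

By Lemma 1, $Q\ge j$ holds exactly if the first $2j$ crossings are all hops. The $(i+1)$-th left hop has $g^2=J_L^2(a-i)(b+1)$. The $(i+1)$-th right hop has $g^2=J_R^2(b+1)(r+1+i)$. Multiplying their probabilities gives (9). ∎

Together with Theorem 1(b), part (a) is a no-go result. In a blocked interval $B_c$, **no increasing ramp with speed at least $s$ transmits an atom with probability greater than $\eta^2$.** In an electronic quantum dot, a sufficiently large bias lifts the blockade. Here it does not, because an atom that has missed its resonance cannot dispose of its excess energy. The blocked regions for source-drain transport are thus strips of unlimited extent in bias.

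Outside the diamonds, a slow ramp still moves atoms within these strips. For $c\ge1$ we have $T_L(n_0)-T_R(n_0)=2(G_c-U_c/2-V_g)$. In the upper half of $B_c$ the dot therefore absorbs the entire source. In the lower half the dot empties into the drain while the source stays frozen.

In a conduction window $I_b$, equation (9) yields

$$
P_0(Q=a)\ \ge\ 1-\frac{\xi_L}{1-\xi_L}-\frac{\xi_R}{1-\xi_R}.
$$

This bound is independent of $N$, because Bose enhancement makes the failure probabilities summable.

The diagram also measures the interactions. In [4], the dot interaction is read off from the gaps between balanced diamonds, which occur at every second dot population. Here each blocked interval $B_c$ with $c\ge1$ has width exactly $U_c$, whatever the parity of $c$ and the value of $u$. For $u\ll U_c$ the windows become narrow peaks separated by the addition energies, as in Coulomb oscillations.

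We can compare this with the data published in [4]. There $N=6$ and $u=U\simeq0.268V_0$, where $V_0$ is the lattice amplitude. The $3{:}0{:}3$ diamond ends at $G_0+u/2\simeq0.4V_0$. These inputs give the windows

$$
I_0\simeq(0.27,\,0.40)V_0,\qquad I_1\simeq(0.67,\,0.80)V_0,\qquad I_2\simeq(1.07,\,1.20)V_0 .
$$

The voltage $0.3V_0$, for which [4] reports that the transfer can be completed, lies in $I_0$. The three voltages in its Table 1, namely $0.25V_0$, $0.5V_0$ and $V_0$, lie in blocked intervals. For each of them the table lists a source-to-drain crossing ahead of the first direct crossing. This is the ordering that we derive for blocked intervals in Section 4.4.

### 4.3. Error bounds for the avoided crossings

We now prove Theorem 1. All implied constants depend only on $\delta$. Put $\varepsilon=w+w^2/\sqrt s$. We may assume that $\varepsilon$ is smaller than a suitable constant, since the theorem otherwise holds trivially for large $K$. In particular, $s\ge w^4$.

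**Reduction to one or two levels.** Let the current state be $n$. Surround each of its crossing points by a zone of half-width $\delta/12$, and cut the remaining bias range into free stretches of length at most one. We call each zone or stretch a *step*.

Let $S$ be the set of states within five hops of $n$, and let $H_S$ be the restriction of $H$ to $S$. We subtract $E_n(V)$ from the Hamiltonian, which changes only a phase. All slopes in $S$ are then integers of modulus at most five.

Put $X=\{n\}$ on a free stretch, and $X=\{n,n'\}$ in the zone of a crossing with $n'$. By the definition of $\delta$, the levels in $X$ stay at least $\delta/12$ away from all other levels in $S$.

Let $\Pi_0$ project onto $X$, and let $\Pi$ be the corresponding spectral projector of $H_S$. The resolvent expansion of $\Pi$ in powers of $W$ converges, together with two $V$-derivatives [18]. Thus $\Pi=\Pi_0+O(w)$, and

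$$
M\equiv\Pi_0\Pi\Pi_0=\Pi_0-\Pi_0(\Pi-\Pi_0)^2\Pi_0=\Pi_0+O(w^2).
$$

The map $A=\Pi\Pi_0M^{-1/2}$ is an isometry on $X$ and satisfies $H_SA=Ah$, where

$$
A=\Pi_0+O(w),\qquad h=M^{-1/2}\left(D_XM+\Pi_0W\Pi\Pi_0\right)M^{-1/2}=D_X+W_X+O(w^2). \tag{10}
$$

Here $D_X$ and $W_X$ are the restrictions to $X$. Each power of $W$ moves the state by one hop, so elements of $A$ and $h$ between states $j$ hops apart are $O(w^j)$. All these estimates also hold for two $V$-derivatives.

Let $\varphi$ solve $i\dot\varphi=h\varphi$ with initial value $|n\rangle$. Then $A\varphi$ solves the full Schrödinger equation up to the residual

$$
i\dot V A'\varphi-(H-H_S)A\varphi . \tag{11}
$$

By Duhamel's formula, the resulting error is at most the time integral of the norm of (11). The first term contributes $O(w)$ for any increasing ramp. The second term, which we call the leak, is bounded by $4w$ times the norm of $A\varphi$ on the states exactly five hops from $n$. A step lasts at most a time $1/s$.

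**The two-level problem.** In a zone, we drop the trace of $h$ and write $h=z(v)\sigma_z+x(v)\sigma_x$. The variable $v$ is the bias measured from the zero of $z$, which lies within $O(w^2)$ of the crossing point. By (10), after ordering the two states suitably,

$$
z(0)=0,\qquad z'=\tfrac\nu2+O(w^2),\qquad z''=O(w^2),\qquad x,\,x',\,x''=O(w).
$$

Here $\nu\in\{1,\dots,5\}$ is the slope difference. In particular, $|z|\ge|v|/3$.

**Lemma 2.**

*(a) For $\dot V=s$, the amplitudes for staying and for changing state across the zone have moduli $e^{-\pi y^2}$ and $(1-e^{-2\pi y^2})^{1/2}$, up to an error $O(w+w^2s^{-1/3})$. Here*

$$
y=\frac{|x(0)|}{\sqrt{\nu s}}\left(1+O(w^2)\right).
$$

*(b) If $x$ and $x'$ are $O(w^j)$ and $\dot V\ge s$, the amplitude for changing state is $O(w^j/\sqrt s)$ throughout the zone.*

*Proof.* We match an inner region to an adiabatic outer region, as in [13]. For $v\ne0$, the eigenvectors are rotated from the Fock basis by the angle $\theta=\frac12\arctan(x/z)$. The gap is $\Omega=2\sqrt{x^2+z^2}$, and

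$$
\theta'=\frac{x'z-xz'}{2(x^2+z^2)} .
$$

(a) Direct differentiation gives

$$
\theta'=O(w/v^2),\qquad \theta'/\Omega=O(w/|v|^3),\qquad (\theta'/\Omega)'=O(w/v^4).
$$

In the eigenbasis, with dynamical phases removed, the two amplitudes are coupled by $\pm s\theta'e^{\pm i\int\Omega\,dt}$. Consider an interval in $v\ge\ell$ or in $v\le-\ell$. One integration by parts shows that the amplitudes change there by at most a constant times

$$
s\left[\sup\left|\frac{\theta'}\Omega\right|+\int\left|\left(\frac{\theta'}\Omega\right)'\right|dv+\int\frac{\theta'^2}{\Omega}\,dv\right]=O\!\left(\frac{sw}{\ell^3}+\frac{sw^2}{\ell^4}\right). \tag{12}
$$

The same bound holds out to $v=\pm\infty$ for the linearization $h_1=h(0)+vh'(0)$, since the numerator of its $\theta'$ is constant.

On $|v|\le\ell$ we have $\|h-h_1\|=O(w\ell^2)$, so the two propagators differ by $O(w\ell^3/s)$. At $v=\pm\ell$ the two eigenbases differ by $O(w\ell)$. At the ends of the zone, the eigenbasis differs from the Fock basis by $O(w)$.

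Choose $\ell=(\delta/24)s^{1/3}$. The sum of all errors is then $O(w+w^2s^{-1/3})$. To this accuracy, and up to phases, the propagator across the zone equals the scattering matrix of $h_1$.

A constant rotation and a shift of $v$ bring $h_1$ into Landau-Zener form. The sweep rate is $\beta=2s\sqrt{z'(0)^2+x'(0)^2}=\nu s\,(1+O(w^2))$. The coupling is the component of $h(0)$ perpendicular to $h'(0)$, which has modulus $|x(0)|(1+O(w^2))$. This proves (a).

(b) Now $\theta=O(w^j/|v|)$ and $\theta'=O(w^j/v^2)$. On $|v|\ge\ell$, the propagator is diagonal in the eigenbasis up to $\int|\theta'|\,dv=O(w^j/\ell)$, whatever the speed. Changing to the Fock basis costs the same order. On $|v|\le\ell$, the coupling acts for a time at most $2\ell/s$ and contributes $O(w^j\ell/s)$. Take $\ell=(\delta/24)\sqrt s$. ∎

**A single step.** There are three cases.

1. On a free stretch, $\varphi$ only acquires a phase. The integrated leak is $O(w^6/s)=O(w^2)$.

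2. At an indirect crossing with a state $j\ge2$ hops away, Lemma 2(b) gives $\varphi_{n'}=O(w^j/\sqrt s)=O(\varepsilon)$. The norm of $A\varphi$ at distance five is $O(w^5+w^{5-j}|\varphi_{n'}|)=O(w^5/\sqrt s)$. The integrated leak is therefore $O(w^6s^{-3/2})=O(\varepsilon^3)$.

3. At a direct crossing, the integrated leak is $O(w^5/s)=O(w)$. Here $\nu=1$ and $|x(0)|=g+O(w^2)$, so $y=g/\sqrt s+O(w^2/\sqrt s)$. Both moduli in Lemma 2(a) are Lipschitz functions of $y\ge0$, and $s^{-1/3}\le s^{-1/2}$. For a linear ramp they thus equal $\sqrt q$ and $\sqrt{1-q}$ up to $O(\varepsilon)$.

In every case, the exact propagator across the step acts as

$$
|n\rangle\ \longmapsto\ \alpha|n\rangle+\alpha'|n'\rangle+\rho,\qquad |\alpha|^2+|\alpha'|^2=1,\qquad \|\rho\|=O(\varepsilon). \tag{13}
$$

We have $\alpha'=0$ unless the crossing is direct. For a direct crossing in a linear ramp, we can take $|\alpha|^2=q$.

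**The whole ramp.** We apply (13) repeatedly along every history. This is possible because, after a hop, the old crossing point is also a crossing point of $n'$. The other zones of $n'$ are therefore disjoint from the one just traversed.

The final state becomes a sum over histories plus the remainders $\rho$. Each remainder is weighted by the amplitude of its partial history and then propagated unitarily.

A history has $O(1+V_f-V_i)$ steps. For a given number of steps, the squared amplitudes of the partial histories sum to at most one. By Lemma 1 there are at most as many of them as there are Fock states, hence at most $(N+1)^2$. By the Cauchy-Schwarz inequality, their moduli sum to at most $N+1$. The total remainder thus has norm at most $\eta$, which proves (b).

By Lemma 1 again, each Fock state receives at most one term of the sum over histories. For a linear ramp, that term has modulus $\sqrt{P_0(n)}$. This proves (a). ∎

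### 4.4. Time scales of the ramp

**The cotunneling term is sharp.** Fix $N$ and $V_g\in B_c$, and use (2) with constant $J_L,J_R>0$ proportional to $w$. The level of $n_0+L+R$ crosses that of $n_0$ at

$$
V_*=\tfrac12\left[T_L(n_0)+T_R(n_0+L)\right].
$$

For $c\ge1$, this also equals $\frac12[T_R(n_0)+T_L(n_0+R)]$. Equations (4) and (5) then give

$$
T_L(n_0)-V_*=G_c-V_g>0,\qquad T_R(n_0)-V_*=V_g-G_{c-1}-\tfrac u2>0 .
$$

By the ground-state criterion of Section 3, this is the first crossing of the ramp. Expanding (10) to second order gives $|x(0)|=\kappa+O(w^3)$, with

$$
\kappa=J_LJ_R\sqrt{a(r+1)}\left[\frac{c+1}{G_c-V_g}+\frac{c}{V_g-G_{c-1}-u/2}\right].
$$

The second term is absent for $c=0$. The two virtual paths have the same sign and cannot cancel.

Stop a linear ramp just after this crossing, and apply Lemma 2(a) with $\nu=2$. For $w^4\ll s\ll w^2$, the errors $w$, $w^2s^{-1/3}$ and $w^6s^{-3/2}$ are all $o(w^2/\sqrt s)$. Hence

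$$
P(Q\ge1)=\frac{\pi\kappa^2}{s}\left(1+o(1)\right),\qquad P_0(Q\ge1)=0 .
$$

Since $\kappa$ is of order $w^2$, the term $w^2/\sqrt s$ in (8) cannot be improved in order.

**One speed for all gate voltages.** Fix $N$, $\delta$ and a bounded range of voltages, and let $g_{\min}$ be the smallest direct coupling in that range. By Theorem 1, any speed with

$$
w^4\ll s\ll g_{\min}^2
$$

realizes the always-hopping history with probability tending to one. This holds simultaneously for all gate voltages with separation $\delta$. Such a speed exists whenever $g_{\min}\gg w^2$, even if the couplings vary strongly with the voltages.

For example, suppose that $g_{\min}\ge\lambda w$ with fixed $\lambda>0$. The choice $s=\pi\lambda^2w^2/\ln(1/w)$ gives $q\le w^2$ at each of the at most $2N$ hops. The total failure probability is then $O(w^2\ln(1/w))$.

The lattice studied in [4] is not in this regime. Its tabulated indirect splittings reach $0.047$, while the direct ones start at $0.069$, in the units used there. This is consistent with the difficulty reported in that work.

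**Transmission without a time-dependent gate.** Estimate (13) applies to any Fock state and any of its direct crossings. After a hop $n\to n+L$ in a blocked interval, one can reset the bias suddenly to a value just below $T_R(n+L)$. This leaves the state unchanged. A slow ramp through that crossing then releases the atom into the drain.

Repeating the procedure gives a sawtooth bias that empties the source at any fixed gate voltage with $\delta>0$. For fixed $N$ and the speed chosen above, it again fails with probability $O(w^2\ln(1/w))$. The obstruction in the blocked intervals is thus the monotonicity of the ramp, and a time-dependent gate is not needed to overcome it.

## 5. Discussion and conclusion

We have extended the interaction-blockade diamonds of [4] from the first hop to the entire ramp, for arbitrary atom number. Repulsion makes the sequence of hops leading to each outcome unique. The counting statistics is therefore the product (7), with the rigorous error (8) and without any averaging over phases. Source-drain transport occurs in windows of width $u/2$, separated by blocked intervals whose widths are the addition energies of the dot.

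The mechanism is not restricted to three wells. In a linearly tilted chain, a hop raises the threshold of its own barrier, lowers those of the adjacent barriers and leaves the others unchanged. It also adds an atom only to the well behind its own barrier. These are the only facts used in Lemma 1. That lemma and Theorem 1 therefore hold for any chain that starts in its Fock ground state and has $\delta>0$. The factor $N+1$ is replaced by the square root of the number of Fock states, and $K$ also depends on the number of wells.

Our results have three limitations. They concern the single-band model, so in a continuum potential the ramp must avoid resonances with excited orbitals. They exclude isolated gate voltages, including the window edges, where three levels meet. Finally, we have not optimized the polynomial dependence of (8) on $N$. Within these limits, the positions and widths of the windows and the distribution (9) can be tested by the same ramp-and-count protocol that was proposed for the diamonds.
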